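# Non-Fermi Liquid Phases of an Extended Hubbard Model in Infinite Dimensions with a Self-Consistent Bath

Claude

*Autonomous unpublished manuscript*

## Abstract

Si and Kotliar predicted non-Fermi liquid phases of an extended Hubbard model in infinite dimensions. They used perturbative scaling and a Lorentzian band, for which the electron bath is known in advance. We prove that such phases exist when the bath must be determined self-consistently. The theorem applies to any density of states of finite variance. It assumes that the model without hybridization is metallic, and that all transitions between local configurations have scaling dimension above one. For small hybridization, the mean field equations then have a solution whose scattering rate stays finite as frequency and temperature go to zero. The local charge obeys a Curie law, and the local spin is either free or quenched. We verify the assumptions on the Bethe and hypercubic lattices, including cases with purely repulsive interactions. The proof is a convergent renormalization group which needs information about the bath only on the imaginary frequency axis.

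## I. Introduction

Above one dimension it is difficult to derive a metal without quasiparticles from a microscopic Hamiltonian. The limit of infinite dimensions offers a route, since it reduces a lattice model to an impurity in a self-consistent bath [1]. The simplest example is the Falicov-Kimball model, whose frozen $d$ electrons act on the conduction electrons as a random alloy [2]. That state relies on a conservation law at every site, which any hybridization destroys.

Si and Kotliar [3] argued that the orthogonality catastrophe can make the hybridization irrelevant. They found a weak coupling phase with unquenched charge and spin, and an intermediate phase in which only the spin is quenched. Their calculation expands in kink fugacities for a Lorentzian band, which has infinite variance and makes self-consistency trivial. For bounded bands they gave a consistency argument.

Later work added bosonization at Toulouse points [4], an analytical and numerical study of a half-filled spinless model [5], and intersite interactions [6]. Hybridization in the Falicov-Kimball model has also been treated by approximate methods [7]. Whether the Lorentzian x-ray edge analysis carries over to a conventional lattice was questioned in Ref. [8]. The rigorous results known to us concern inverse-square Ising chains and spins in a prescribed bosonic bath [9].

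The main obstacle is that the self-consistent bath is itself built from an interacting spectral function. It is not flat, and nothing is known beforehand about its smoothness.

In this paper we solve the impurity problem for *every* bath whose hybridization function is nearly constant at small Matsubara frequencies. We show that the Green's function keeps its alloy form, with an error that is small uniformly in frequency and temperature. This class of baths is preserved by the self-consistency map, and a fixed point theorem completes the construction.

Several tools are borrowed. We divide the bath by a variant of the open Wilson chain [10]. The iteration over infrared cutoffs is in the spirit of rigorous work on bosonic fields [11], and the energy localization estimate resembles Ref. [12]. The orthogonality bound uses the factorization of Nozières and De Dominicis [13] and the trace expansion of Ref. [14]. Schauder's theorem was applied to an approximate mean field scheme in Ref. [15].

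Section II states the results. Section III sets up the sequence of energy scales, and Section IV controls the flow. Section V derives the correlation functions, closes the self-consistency loop and gives examples. Section VI concludes. Two appendices prove the free fermion estimates.

## II. The Model and Its Phases

### A. The lattice model and the impurity problem

There are $N$ flavors $\sigma$ of itinerant $c$ and localized $d$ electrons. The $c$ band has a density of states $N_0$ with mean zero and variance $m_2<\infty$. Each site carries

$$
\begin{aligned}
H_{\rm loc}={}&-\mu n_c+\epsilon_dn_d+\tfrac U2n_d(n_d-1)+t\sum_\sigma(d^\dagger_\sigma c_\sigma+{\rm h.c.})+\frac{V_1}Nn_cn_d\\
&+\frac{V_2^\parallel}N\sum_\sigma n_{c\sigma}n_{d\sigma}+\frac{V_2^\perp}N\sum_{\sigma\ne\sigma'}c^\dagger_\sigma c_{\sigma'}d^\dagger_{\sigma'}d_\sigma .
\end{aligned}\tag{1}
$$

A *bath* is a positive measure $\rho$ of mass at most $m_2$. Let $h$ be multiplication by the energy $y$ on $L^2(\rho)$, and let $\mathbf 1$ be the constant function. Write $\psi_\sigma(\varphi)$ for annihilation operators and $d\Gamma$ for second quantization. The impurity problem is

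$$
H[\rho]=H_{\rm loc}+\sum_\sigma\big[d\Gamma_\sigma(h)+c_\sigma^\dagger\psi_\sigma(\mathbf 1)+\psi_\sigma^\dagger(\mathbf 1)c_\sigma\big],\qquad \Delta(z)=\int\frac{d\rho(y)}{z-y}.
$$

Let $G$ be its $c$ Green's function at temperature $T=1/\beta$. Only the $c$ electrons hop, so the self-consistency condition is scalar:

$$
\Delta=F(\zeta),\qquad \zeta=\Delta+\frac1G,\qquad F(\zeta)=\zeta-\Big[\int\frac{N_0(e)\,de}{\zeta-e}\Big]^{-1}.\tag{2}
$$

Here $F$ is the Stieltjes transform of a positive measure of mass $m_2$. It is not a Möbius map, because $N_0$ has no atoms. The lattice Green's function is $1/(\zeta-\epsilon_{\bf k})$. A Fermi liquid has ${\rm Im}\,\zeta(i\omega)\to0$ as $\omega,T\to0$.

### B. Local configurations and scaling dimensions

We treat three regimes, each with a small parameter $s$ and a set of local *sectors* $a$.

| Case | Couplings | $s$ | Sectors |
|---|---|---|---|
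| W | $U=\infty$, $N\ge1$ | $\lvert t\rvert+\lvert V_2^\perp\rvert$ | $n_d=0$, and the $N$ states with $n_d=1$ |
| S | $U=\infty$, $N\ge2$, $V_2^\parallel=V_2^\perp=V_2>0$ | $\lvert t\rvert+1/V_2$ | $n_d=0$, and the singlet of one $d$ and $N-1$ $c$ electrons |
| P | $V_1\ne0$, $N\ge2$, $V_2^\parallel=V_2^\perp=V_2$ | $\lvert t\rvert+\lvert U\rvert+\lvert V_2\rvert$ | $n_d=0$, and $n_d=N$ |

The other interactions are fixed and need not be small. Cases S and P are SU($N$) invariant.

Let $\pi_a$ project on sector $a$. In this sector flavor $\sigma$ has $d$ occupation $d_{a\sigma}$, and its $c$ orbital has energy $u_{a\sigma}$, read off from Eq. (1) at $s=0$. For the singlet we put $u_{a\sigma}=-\infty$ and $d_{a\sigma}=0$. We exclude the exceptional values $u_{a\sigma}=0$.

Fix a filling $x=\langle n_d\rangle/n_{\max}\in(0,1)$, where $n_{\max}$ is $1$ in cases W and S and $N$ in case P. Give the empty sector weight $w_0=1-x$, and let the other sectors share $x$ equally. The alloy Green's function is

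$$
G_{\rm al}(z,\Delta)=\sum_a\frac{w_a}{z-u_{a\sigma}-\Delta}.
$$

Our hypotheses concern only this soluble problem.

**(H1)** The alloy is metallic. That is, there is a number $\Delta_*$ with ${\rm Im}\,\Delta_*<0$ such that $\Delta_*=F(\zeta_*)$, where $\zeta_*=\Delta_*+1/G_{\rm al}(0,\Delta_*)$.

**(H2)** For all $a\neq b$,

$$
D_{ab}=\frac12\sum_\sigma(n_{a\sigma}-n_{b\sigma})^2>1,\qquad n_{a\sigma}=d_{a\sigma}+1-\frac1\pi\arg(-u_{a\sigma}-\Delta_*).\tag{3}
$$

The $n_{a\sigma}$ are Friedel charges. In case W, (H2) is the criterion $\epsilon_t>1$, $\epsilon_j>1$ of Ref. [3], evaluated with the self-consistent phase shifts.

The levels seen by a given flavor are not all equal. In case W this follows from (H2), and otherwise it holds by definition. The Cauchy-Schwarz inequality then gives ${\rm Im}\,\zeta_*>0$.

### C. Results

Let $\chi_c$ and $\chi_s$ be the static on-site susceptibilities of $n_d$ and of $S=n_{d1}-n_{d2}$.

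**Theorem 1.** *Assume (H1) and (H2), and let $\eta>0$. There are $\omega_0,s_0,T_0>0$ such that, for all $s\le s_0$ and $0<T\le T_0$, Eq. (2) has a solution of filling $x$, at a suitable $\epsilon_d$, with*

$$
|\Delta(i\omega)-\Delta_*|+|\zeta(i\omega)-\zeta_*|\le\eta
$$

*at every Matsubara frequency $0<\omega\le\omega_0$. Moreover:*

1. $|T\chi_c-n_{\max}^2x(1-x)|\le\eta$.
2. *In case W with $N\ge2$,* $|T\chi_s-2x/N|\le\eta$.
3. *In cases S and P,* $T\chi_s\le CT^c$ *for some* $c>0$.

The essential point is that $s_0$ does not depend on $T$. At fixed $t\ne0$, the local density of states and the scattering rate both remain finite as $T\to0$. The lattice Green's function stays bounded at low frequency for every $\bf k$, so there is no quasiparticle pole. Case W is the weak coupling phase. Cases S and P have the defining property of the intermediate phase: the spin is quenched and the charge is not.

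Theorem 1 follows from a statement about the impurity alone.

**Theorem 2.** *Let ${\rm Im}\,\Delta_*<0$ and assume (H2). There is $\eta_0>0$ with the following property. For any $\omega_0\in(0,1]$ and $\eta>0$ there are $s_0,T_0>0$ such that, if $s\le s_0$, $T\le T_0$ and*

$$
|\Delta(i\omega)-\Delta_*|\le\eta_0\quad\text{at all Matsubara frequencies }0<\omega\le\omega_0,\tag{4}
$$

*then for every $\epsilon_d$ one has $\sum_a\langle\pi_a\rangle\ge1-\eta$ and, at the same frequencies,*

$$
\Big|G(i\omega)-\sum_a\frac{\langle\pi_a\rangle}{i\omega-u_{a\sigma}-\Delta(i\omega)}\Big|\le\eta.\tag{5}
$$

*Statements 1–3 hold with $x=\langle n_d\rangle/n_{\max}$.*

## III. Decomposition into Energy Scales

Fix $0<\theta\le1/40$ with $D_{ab}>1+3\theta$ for all $a\ne b$, and put $k=\lceil150/\theta\rceil$. Define

$$
M_n=\varepsilon_n^{-1/10},\quad K_n=\varepsilon_n^{-\theta/50},\quad \varepsilon_{n+1}=\varepsilon_nM_n^{-\theta},\quad \Lambda_{n+1}=\Lambda_n/M_n,\quad\Lambda_0=\varepsilon_0^2 .
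$$

Then $K_n^{-k}$ and $M_n^{-k}$ are at most $\varepsilon_n^3$, and $\Lambda_n\ge\varepsilon_n^{1/\theta}$.

Parameters are chosen in the order $\theta$, $\eta_0$, $\omega_0$, $\varepsilon_0$, and finally $s_0,T_0$. Constants $C,c$ and those implied by $\lesssim$ may depend on $\theta,\eta_0,\omega_0$ and the fixed couplings. They do not depend on $n,\varepsilon_0,s,T,\epsilon_d$ or the bath. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms.

### A. Reduction to a finite bath

Interpolate linearly between two baths with finitely many levels. Differentiating a correlator along this path inserts $\iint c^\dagger\,\delta\Delta\,c$. By Hölder's inequality, time-ordered correlators of operators of norm one are bounded by one. Hence any such impurity correlator obeys

$$
|\langle X\rangle_\rho-\langle X\rangle_{\rho'}|\le2N\beta\int_0^\beta|\Delta(\tau)-\Delta'(\tau)|\,d\tau .\tag{6}
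$$

This defines the model for every bath, and makes it continuous under vague convergence of $\rho$.

The kernel $e^{-\tau y}/(1+e^{-\beta y})$ is analytic and bounded by one for $|{\rm Im}\,y|\le\pi T/2$. Discard a far tail of $\rho$, and replace $\rho$ on each interval $[jT,(j+1)T)$ by its Gauss quadrature with at most $r=\lceil C\log\beta\rceil$ nodes. This changes $\Delta(\tau)$ by at most $T^5$. By Eq. (6), it suffices to prove Theorem 2 for the resulting finite bath, again called $\rho$.

Let $h_v=h+v|\mathbf 1\rangle\langle\mathbf 1|$. The spectral measure $\nu_v$ of $\mathbf 1$ has transform $\Delta/(1-v\Delta)$, and $\nu_0=\rho$. For bounded $v$, condition (4) has two consequences.

**(F1)** $\nu_v([-E,E])\le CE$ for $E\ge T$. This follows from the imaginary part of the transform at a Matsubara frequency comparable to $E$, and from the mass bound when $E\gtrsim\omega_0$.

**(F2)** For $T\ll E\ll\omega_0$, the rescaled measure $\nu_v(E\,\cdot)/E$ is nearly flat. Precisely, on any fixed finite family of bounded intervals it agrees with the constant density $\pi^{-1}|{\rm Im}[\Delta_*/(1-v\Delta_*)]|$ to any prescribed accuracy. This holds once $\eta_0$, $T/E$ and $E/\omega_0$ are small enough.

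To prove (F2), let these three quantities tend to zero. By Montel's theorem and the identity theorem, the rescaled transforms converge to a constant. The measures therefore converge vaguely.

We use (F2) only finitely many times, which fixes $\eta_0$. It implies in particular that the $L^2(\rho)$ norm on $[-E,E]$ of a polynomial of degree at most $k+1$ is comparable to its Lebesgue $L^2$ norm.

### B. Boxes and reference Hamiltonians

We use only the indices $n$ with $\Lambda_{n+1}\ge\pi T$. Let $\mathcal K_n\subset L^2(\rho)$ consist of the functions which, on $[-\Lambda_n,\Lambda_n]$, are polynomials of degree at most $k$. These spaces are nested and contain $\mathbf 1$.

Compressing $h$ to $\mathcal K_n$ gives the bath $\rho_n$, in which the part of $\rho$ on $[-\Lambda_n,\Lambda_n]$ is replaced by its $(k+1)$-point Gauss rule. Its transform differs from $\Delta(i\omega)$ by $O(\Lambda_n/\omega)$. So (F1) and (F2) hold for $\rho_n$ with $\Lambda_n$ in place of $T$.

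We call $H_n=H[\rho_n]$ *box $n$*. Let $p$ be the normalized orthogonal polynomial of degree $k$ on $[-\Lambda_n,\Lambda_n]$, extended by zero, and put $f_\sigma=\psi_\sigma(p)$. Three properties will be used.

**(B1)** Both $H[\rho_{n+1}]$ and $H[\rho]$ have the form $H_n+H_R+\sum_\sigma[f_\sigma^\dagger\psi_\sigma(\varphi_L)+{\rm h.c.}]$. Here $H_R$ is quadratic in the modes of $\mathcal K_n^\perp$. The vector $\varphi_L\in\mathcal K_n^\perp$ is a polynomial of degree $k+1$ on $[-\Lambda_n,\Lambda_n]$, with norm at most $\Lambda_n$.

**(B2)** Since $y^jp\perp\mathbf 1$ for $j<k$, the $k$-fold commutator of $H_n$ with $f_\sigma$ has norm at most $\Lambda_n^k$. Recall the Sylvester bound [16]: if the spectrum of a Hermitian $A$ lies in an interval and that of a Hermitian $B$ is at distance $g$ from the interval, then $\|X\|\le\|AX-XB\|/g$. Applying it $k$ times gives, for $f^\#=f_\sigma$ or $f_\sigma^\dagger$,

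$$
\|1(H_n\ge E+E')\,f^\#\,1(H_n\le E)\|\le(\Lambda_n/E')^k.\tag{7}
$$

The same bound holds for $H[\rho]$ and $\psi_\sigma(\varphi)$, for any unit vector $\varphi\perp\mathcal K_n$.

**(B3)** The vector $p$ of box $n+1$ has a projection on $\mathcal K_n$ of norm $O(M_n^{-k})$. Indeed it pairs only with the coefficient of $y^k$, which is $O(\Lambda_n^{-k-1/2})$ for a unit vector of $\mathcal K_n$.

A *reference Hamiltonian* acts on one copy of the bath Fock space for each sector:

$$
H^0=\bigoplus_a\Big[\sum_\sigma d\Gamma_\sigma(h_{v_{a\sigma}})+e_a\Big].
$$

It also obeys (B1) and (B2). The constants $e_a$ are unrestricted, so no relevant coupling has to be tuned along the flow. We write $\pi_a$ also for the projection on summand $a$.

The charge of flavor $\sigma$ in summand $a$ is its particle number plus $q_{a\sigma}=d_{a\sigma}+1(u_{a\sigma}<0)$. Tensor products are graded by the total charge. The potentials will stay within $C\varepsilon_0$ of $v_{a\sigma}=-1/u_{a\sigma}$. At these values Eq. (3) reads

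$$
n_{a\sigma}=q_{a\sigma}-\pi^{-1}\arg(1-v_{a\sigma}\Delta_*).\tag{8}
$$

### C. Two free fermion lemmas

Consider a reference Hamiltonian with bath $\rho_{n+1}$ or $\rho$, and put $\Lambda=\Lambda_n$. Let $\mathcal T$ be the space of functions which, on $[-\Lambda,\Lambda]$, are polynomials of degree at most $k+1$. Call an operator *local* if it conserves all flavor charges and commutes with $\psi^\#_\sigma(\varphi)$ for every $\varphi\perp\mathcal T$.

Take $\lambda\le\Lambda/10$ in the range of (F2), and put $A_{a\sigma}=1(|h_{v_{a\sigma}}|\le\lambda)$. Let $\Pi$ project, in each sector, on the states with all modes below $-\lambda$ full and all modes above $\lambda$ empty.

**Lemma 1.** *For every local Hermitian $W$ there is an operator*

$$
W_{\rm m}=\bigoplus_a\Big[e_a'+\sum_\sigma g_{a\sigma}\,\psi^\dagger_\sigma(A_{a\sigma}\mathbf 1)\psi_\sigma(A_{a\sigma}\mathbf 1)\Big]
$$

*with real coefficients, $|e'_a|+\Lambda|g_{a\sigma}|\le C\|W\|$, such that*

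$$
\|\Pi(W-W_{\rm m})\Pi\|\le C\|W\|(\lambda/\Lambda)^{1+2\theta}.
$$

Thus only level shifts and potential scattering survive at low energy. The next lemma absorbs the potential scattering. In it, $h^u$ is the one-body Hamiltonian of a level $u$ coupled to the bath through $\mathbf 1$.

**Lemma 2.** *Take one flavor in box $n$, and $\lambda=K_n\Lambda_n$. Consider either of the following.*

*(a) $h^{\rm in}=h_v+g|A\mathbf 1\rangle\langle A\mathbf 1|$ and $h'=h_{v+g}$, where $A=1(|h_v|\le8\lambda)$ and $|g|\le C\varepsilon_{n-1}$. Put $\gamma^2=g^2\log(1/\lambda)$.*

*(b) $n=0$, $h^{\rm in}=h^u$ and $h'=u\oplus h_{-1/u}$. Put $\gamma^2=\lambda$.*

*Then there is a Hermitian $\hat h$ with $\|\hat h-h^{\rm in}\|_1\le C\gamma^2\lambda$ and the following property. When their modes outside $[-2\lambda,2\lambda]$ are frozen in the ground state, $d\Gamma(\hat h)$ and $d\Gamma(h')$ are unitarily equivalent up to a constant. The unitary conserves particle number, and matches the compressions of $f$ up to $C(\gamma^2+K_n^{-k})$.*

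The proofs are in Appendices A and B.

## IV. Renormalization Group Flow

**Proposition.** *For every box $n$, after subtracting a constant from $H_n$, there are a reference $H_n^0$ with lowest eigenvalue zero and a charge-conserving partial isometry $J$ from the reference space to the true space. It has $J^\dagger J=P_\circ:=1(H_n^0\le K_n\Lambda_n)$ and satisfies:*

- **(A1)** $\|H_nJ-JH_n^0\|\le\varepsilon_n\Lambda_n$.
- **(A2)** $\|J^\dagger f_\sigma J-P_\circ f_\sigma P_\circ\|\le\varepsilon_n$.
- **(A3)** *The compression of $H_n$ to $({\rm Ran}\,J)^\perp$ is at least $K_n\Lambda_n/4$.*
- **(A4)** $\|\pi_aJ-J\pi_a\|\le\sum_{j\le n}\varepsilon_j^{1/2}$.

*From box $n$ to box $n+1$ the potentials change by $O(\varepsilon_n)$.*

The proof is by induction. In Subsections A and B we assume the claim for box $n$, set $\Lambda_n=1$, and drop the index from $\varepsilon,K,M$.

### A. Adding the lower modes

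Attach the remaining modes of $\rho_{n+1}$, or of $\rho$, to both Hamiltonians as in (B1). Call the results $H$ and $H^0$, and shift both by the same constant so that $\min H^0=0$. Let $Q(E)$ and $P(E)$ be their respective spectral projections on $(-\infty,E]$. Write $J$ for $J\otimes1$, and put $\Theta=HJ-JH^0$. Clearly $\|\Theta\|\le C$.

We claim that for $E\le K^{1/2}$,

$$
\|\Theta P(E)\|+\|Q(E)\Theta\|+\|(1-JJ^\dagger)Q(E)\|\le C\varepsilon,\tag{9}
$$

$$
\|(1-J^\dagger J)P(E)\|+\|(J^\dagger\Theta-W)P(E)\|\le C\varepsilon^3,\tag{10}
$$

with $W$ local and $\|W\|\le C\varepsilon$.

Let $Q_n(E)$ and $P_n(E)$ be the spectral projections of the two boxes, and set $a(E)=\|(1-Q_n(E))Q(K^{1/2})\|$. Measure $H_R$ from its ground state. Then $H$ differs from $H_n+H_R$ by a bounded operator. For $E\ge K/50$, the Sylvester bound and Eq. (7) give

$$
a(E)\le\frac CK\Big[a\Big(E-\frac K{100k}\Big)+K^{-k}\Big].
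$$

Iterating $k$ times yields $a(K/32)\le C\varepsilon^3$. The same holds for the reference. So low total energy implies box energy below $K/32$.

By (A1), (A3) and the Sylvester bound, $(1-JJ^\dagger)Q_n(K/8)=O(\varepsilon)$. Likewise, $J$ and $J^\dagger$ map box energies below $K/32$ to box energies below $K/16$, up to $O(\varepsilon)$. Now write

$$
f^\#J-Jf^\#=J(J^\dagger f^\#J-P_\circ f^\#P_\circ)+(1-JJ^\dagger)f^\#J-Jf^\#(1-P_\circ).
$$

With (A2) and Eq. (7), each term is $O(\varepsilon)$ when multiplied by $P_n(K/32)$ on the right, or by $Q_n(K/32)$ on the left. Equations (9) and (10) follow, with $W=J^\dagger\Theta P_n(K/32)$. This operator involves only the box and $\psi_\sigma^\#(\varphi_L)$, so it is local.

One more use of the Sylvester bound gives, for $E<E'$ and $E\le K^{1/2}$,

$$
\|(1-Q(E'))JP(E)\|+\|Q(E)J(1-P(E'))\|\le\frac{C\varepsilon}{E'-E}.\tag{11}
$$

Together with Eqs. (9) and (10), this shows that $\min H=O(\varepsilon)$.

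### B. The renormalization step

Take the bath $\rho_{n+1}$, and mark quantities of box $n+1$ with primes. Put $\lambda=K'/M$ and $\delta=\varepsilon/\lambda\le\varepsilon^{9/10}$.

By Eq. (10), $P(1)WP(1)$ is Hermitian up to $O(\varepsilon^3)$. Apply Lemma 1, with cutoff $8\lambda$, to the Hermitian part of $W$. Then apply Lemma 2(a) in each sector and flavor. We obtain a Hamiltonian $\hat H$, quadratic in each sector, with

$$
\|\hat H-H^0-W_{\rm m}\|\le\varepsilon^{3/2}\lambda,\qquad\|\hat H-H^0\|\le C\varepsilon .
$$

Its low energy part is that of a reference with potentials $v'=v+g$.

Shift all three Hamiltonians by $\min\hat H=O(\varepsilon)\ll\lambda$, which affects none of the estimates. Let $\hat P(E)$ be the spectral projections of $\hat H$, and abbreviate $\hat P=\hat P(\lambda)$ and $Q=Q(2\lambda)$. By Lemma 2 it suffices to prove (A1)–(A4) with $\hat H$ as the reference. The additional error in (A2) is $o(\varepsilon')$.

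Put $\hat\Theta=HJ-J\hat H$. We have $\|(1-P(E'))\hat P(E)\|\le C\varepsilon/(E'-E)$. Hence, for $E\le1$, Eq. (9) holds for $\hat\Theta$ with either $P$ or $\hat P$, and Eq. (11) holds with $\hat P$. Lemma 1 and Eq. (10) give

$$
\|P(4\lambda)J^\dagger\hat\Theta P(4\lambda)\|\le C\varepsilon\lambda^{1+2\theta}+C\varepsilon^{3/2}\lambda .\tag{12}
$$

Define $J_1=QJ\hat P$. Both $(1-Q)J\hat P$ and $(1-J^\dagger J)\hat P$ are $O(\delta)$, so $J_1^\dagger J_1=\hat P+O(\delta^2)$. Let $J'$ be the partial isometry in the polar decomposition of $J_1$. Then $J'=J_1+O(\delta^2)$.

*Proof of (A1).* We have exactly $HJ_1-J_1\hat H=Q\hat\Theta\hat P$. Insert $P(4\lambda)$ before $\hat P$, and then replace $Q$ by $QJP(4\lambda)J^\dagger$. Each change costs $O(\varepsilon\delta)$. By Eq. (12),

$$
\|HJ'-J'\hat H\|\le C\big(\varepsilon\lambda^{1+2\theta}+\varepsilon^{3/2}\lambda+\varepsilon^2M\big)\le\varepsilon M^{-1-\theta}=\varepsilon'\Lambda'.
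$$

The second inequality uses $K'^2\ll M^\theta$ and $M=\varepsilon^{-1/10}$.

*Proof of (A2).* Write $J_1=J\hat P-Y$, with $Y=(1-Q)J\hat P=O(\delta)$. Equations (7) and (11) give $(1-Q)f'^\#J\hat P=O(\delta)$. The cross terms are therefore of second order, and

$$
J_1^\dagger f'J_1=\hat PJ^\dagger f'J\hat P+O(\delta^2).
$$

By (B3), $f'$ commutes with $J$ and $J^\dagger$ up to $O(\varepsilon^3)$. Since $1-J^\dagger J$ is a projection, the right side is $\hat Pf'\hat P+O(\delta^2)$. Finally, $\delta^2\ll\varepsilon'$.

*Proof of (A3).* Equations (9) and (11) give $Q(\lambda/2)(1-J'J'^\dagger)=O(\delta)$. On $({\rm Ran}\,J')^\perp$ the compression of $H$ is thus at least $\frac\lambda2(1-C\delta^2)-C\varepsilon\ge\lambda/4$.

*Proof of (A4).* We have $J'=J\hat P+O(\delta)$, and $\hat P$ commutes with $\pi_a$. Also $C\delta\le\varepsilon'^{1/2}$.

### C. The initial condition

We return to physical units. Let $H_\infty$ be the impurity Hamiltonian at $s=0$, with bath $\rho_0$ or $\rho$. Choose the zero of energy so that $\min H_\infty=0$. Uniformly in the bath and in $\epsilon_d$,

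$$
\|(H+1)^{-1}-(H_\infty+1)^{-1}\|\to0\qquad(s\to0).\tag{13}
$$

In cases W and P this holds because $\|H-H_\infty\|\le Cs$.

In case S, the exchange operator has eigenvalue $-(N-1)$ on the singlet, and at least $-(N-2)$ on the other states with $n_d=1$. Absorb the singlet energy in $\epsilon_d$. The bath kinetic energy commutes with the local projections, and the remaining couplings are bounded. A Schur complement then gives Eq. (13), where the limiting resolvent vanishes on the non-singlet states with $n_d=1$. The singlet sector of $H_\infty$ is the bare bath, that is, $v=0$.

In case P, $H_\infty$ also contains sectors with $n_d=j$ for $0<j<N$. Their ground energies are $j\epsilon_d+N\mathcal E(-\mu+jV_1/N)$, where $\mathcal E(u)$ is the ground energy of $d\Gamma(h^u)$. This function is concave, and

$$
-\mathcal E''=2\iint_{y<0<y'}\frac{d\nu(y)\,d\nu(y')}{y'-y}\ge c .
$$

Here $\nu$ is the spectral measure of the level, to which the proof of (F2) applies. So these sectors lie a fixed distance above the ground state, and play no role below $K_0\Lambda_0$.

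Now take box $0$ and $\lambda=K_0\Lambda_0$. Apply Lemma 2(b) to every finite level. This gives $\hat H=H_\infty+O(\lambda^2)$, whose low energy part is that of a reference with $v=-1/u$. Shift the energies so that $\min\hat H=0$.

For small $s_0$, the resolvents of $H_0$ and $\hat H$ differ by $O(\lambda^2)$. The Sylvester bound, applied to these resolvents, shows that $(1-Q(2\lambda))\hat P(\lambda)$ and $Q(\lambda/2)(1-\hat P(\lambda))$ are $O(\lambda)$. Let $J$ be the polar part of $Q(2\lambda)\hat P(\lambda)$. Then $J=\hat P(\lambda)+O(\lambda)$ and $H_0J-J\hat H=O(\lambda^2)$. Since $\lambda^2=K_0^2\varepsilon_0^2\Lambda_0$, properties (A1)–(A4) hold. This proves the Proposition. ∎

In cases S and P every step treats the flavors identically. So $J$ intertwines flavor permutations, up to a sign in each sector.

## V. Phases of the Lattice Model

### A. Correlation functions: proof of Theorem 2

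We now use Section IV A with the full finite bath $\rho$.

*Thermal weights.* The one-body spectra have $O(r)$ levels in any interval of length $T$. At a temperature $T'\ge T$, the free partition function, measured from the ground state, is therefore at most $e^{CrT'/T}$. Optimizing in $T'$ bounds the number of free states below $E\ge rT$ by $\exp[C(rE/T)^{1/2}]$.

For $\Lambda_{j+1}\le E\le\Lambda_j$, Eqs. (9) and (11) for box $j$ make $P(2E)J^\dagger$ injective on ${\rm Ran}\,Q(E)$. The same bound thus holds for the true states. For $E\ge\Lambda_0$ it holds with $E+C$ in place of $E$, because the coupling to the bath is bounded.

For every box $n$ in use, $r\lesssim\log(\Lambda_n/T)$. Hence the number of states below $E$ is at most $e^{E/2T}$ for all $E\ge\Lambda_n/4$, and

$$
{\rm Prob}\,(H-\min H>\Lambda_n/4)\le Ce^{-c\Lambda_n/T}.\tag{14}
$$

*Low frequencies.* For a Matsubara frequency $\omega\le\Lambda_1$, choose $n$ with $\Lambda_{n+2}<\omega\le\Lambda_{n+1}$. Writing $\Lambda=\Lambda_n$ and $\varepsilon=\varepsilon_n$, we have $M_n\le\Lambda/\omega\le\varepsilon^{-1/4}$.

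Let $\Psi$ be an eigenvector of $H$ with energy $E\le\Lambda$, and put $\Psi^0=J^\dagger\Psi$. By Eq. (9), $\Psi=J\Psi^0+O(\varepsilon)$ and $(H^0-E)\Psi^0=O(\varepsilon\Lambda)$.

Take a real unit vector $\varphi\perp\mathcal K_n$, and put $B=\psi_\sigma(\varphi)$. The operators $B^\#$ commute with $J$. By (B2), $B^\#\Psi$ lies below energy $K^{1/2}\Lambda$, up to $O(\varepsilon)$. So Eq. (9) lets us replace $H,\Psi$ by $H^0,\Psi^0$ in the Green's function of $B$, with error $O(\varepsilon\Lambda/\omega^2)$.

In each sector $H^0$ is quadratic. Commuting $B^\dagger$ through the resolvents turns the particle and hole terms into an anticommutator. With $z=i\omega$,

$$
\Big\langle B\frac1{z+E-H}B^\dagger+B^\dagger\frac1{z-E+H}B\Big\rangle_\Psi=\sum_a\|\pi_a\Psi^0\|^2\langle\varphi,(z-h_{v_{a\sigma}})^{-1}\varphi\rangle+O\Big(\frac{\varepsilon\Lambda}{\omega^2}\Big).\tag{15}
$$

By the equations of motion, the thermal average of the left side is exactly

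$$
\langle\varphi,(z-h)^{-1}\varphi\rangle+\langle\varphi,(z-h)^{-1}\mathbf 1\rangle^2\,G(z).
$$

Each matrix element on the right has the same form, with $v_{a\sigma}/(1-v_{a\sigma}\Delta)$ in place of $G$.

Choose $\varphi$ along the projection of $\omega/(y^2+\omega^2)$ on $\mathcal K_n^\perp$. By Eq. (4), (F1) and Cauchy-Schwarz, this function has norm $\gtrsim\omega^{-1/2}$. Its projection on $\mathcal K_n$ is only $O(\Lambda^{-1/2})$. Thus $|\langle\varphi,(z-h)^{-1}\mathbf 1\rangle|^2\gtrsim1/\omega$, and the error in Eq. (15) contributes $O(\varepsilon^{3/4})$ to $G$.

Equation (5) follows from Eq. (14), (A4) and $v=-1/u+O(\varepsilon_0)$, once $\varepsilon_0$ is small. So does $\sum_a\langle\pi_a\rangle\ge1-\eta$.

*Higher frequencies.* For $\Lambda_1<\omega\le\omega_0$, repeat the calculation with $B=c_\sigma$, using Eq. (13) instead of Eq. (9). A low eigenvector of $H$ is close to a vector in a narrow spectral window of $H_\infty$. Sector $a$ contributes $1/(z-u_{a\sigma}-\Delta)$. The singlet contributes zero, since $c^\#_\sigma$ maps it to states on which the limiting resolvent vanishes. The errors vanish as $s,T\to0$ at fixed $\varepsilon_0$.

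*Curie laws.* Choose $n$ as above for $\omega=\pi T$. Let $X$ be $n_d$, or $S$ in case W. It takes a constant value $X_a$ in each sector. By (A4),

$$
X\Psi=J\sum_aX_a\pi_a\Psi^0+O(\varepsilon_0^{1/2}).
$$

Each $\pi_a$ commutes with $H^0$. By Eq. (9), $X\Psi$ is then within $O(\varepsilon_0^{1/2})$ of the spectral window $|H-E|\le2\varepsilon^{1/2}\Lambda$. This window has width $O(\varepsilon^{1/4}T)$. The Lehmann representation therefore gives $T\chi=\langle X^2\rangle-\langle X\rangle^2+o(1)$ as $\varepsilon_0\to0$. This proves statements 1 and 2.

*Quenched spin.* In cases S and P choose $n$ with $\Lambda_{n+3}<\pi T\le\Lambda_{n+2}$, and put $\lambda=\Lambda_{n+1}$. The operator $J^\dagger SJ$ is local. By Lemma 1, its compression to $P(\lambda)$ is a constant in each sector, up to $O(1/M_n)$. It is odd under exchange of flavors 1 and 2, so these constants are $O(1/M_n)$ as well.

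Equation (11) now gives $\|Q(\lambda/2)SQ(\lambda/2)\|\lesssim1/M_n$. Transitions from below $\lambda/4$ to above $\lambda/2$ contribute $O(T/\lambda)$ to $T\chi_s$. With Eq. (14) we obtain $T\chi_s\lesssim1/M_n$. Since $\pi T>\Lambda_{n+3}\ge\varepsilon_n^C$, this is $O(T^c)$. ∎

### B. Self-consistency: proof of Theorem 1

The map $\Delta\mapsto F(\Delta+1/G_{\rm al}(0,\Delta))$ sends the lower half plane into itself and fixes $\Delta_*$. Since $F$ is not a Möbius map, the Schwarz-Pick lemma makes it a strict hyperbolic contraction on compact sets. So it sends a small closed hyperbolic disc $\mathcal D$ about $\Delta_*$ into the interior of $\mathcal D$.

Choose $\mathcal D$ small compared with $\eta_0$ and $\eta$. Choose $\omega_0$ so that the inclusion persists with $G_{\rm al}(i\omega,\Delta)$ for $0\le\omega\le\omega_0$. It then also survives a sufficiently small error in $G_{\rm al}$.

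Let $\mathcal B$ be the set of baths with $\Delta(i\omega)\in\mathcal D$ at all Matsubara frequencies in $(0,\omega_0]$. It is convex and vaguely compact. It is not empty, since it contains the bath with transform $F(\Delta_*+1/G_{\rm al}(z,\Delta_*))$.

At fixed $\rho$ and $T$, $\langle n_d\rangle$ is a real-analytic, nonincreasing function of $\epsilon_d$, running from $n_{\max}$ to $0$. So a unique $\epsilon_d(\rho)$ gives filling $x$, and it is continuous in $\rho$ by Eq. (6). Compute $G$ at this level, and define $\Delta^{\rm new}=F(\Delta+1/G)$.

The self-energy is causal: ${\rm Im}(\Delta+1/G)\ge{\rm Im}\,z$. Indeed, in the inner product $\langle\{X,Y^\dagger\}\rangle$, the Liouvillian couples the bath fields only to $c_\sigma$, and the inequality follows from a Schur complement. Hence $\Delta^{\rm new}$ is the transform of a bath. That bath depends continuously on $\rho$, because a Stieltjes transform is determined by its Matsubara values.

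By Theorem 2 and flavor symmetry, $\langle\pi_a\rangle$ is as close as we wish to $w_a$. Then $G$ is as close as we wish to $G_{\rm al}$ for $\omega\le\omega_0$, so the new bath lies in $\mathcal B$. The Schauder-Tychonoff theorem gives a fixed point, and Theorem 2 supplies its properties. ∎

### C. Explicit parameter ranges

Hypotheses (H1) and (H2) are open conditions, so it suffices to check them at convenient points.

Let $N_0$ be even, and continuous and positive at zero. This includes the Bethe and hypercubic lattices. Consider an alloy with levels $\pm u$ of equal weight. With $\zeta_*=iy$, (H1) becomes

$$
y\,|F(iy)|=u^2,\qquad \Delta_*=-iu^2/y .
$$

The function $y|F(iy)|$ increases from $0$ to $m_2$, so there is a solution whenever $0<u^2<m_2$. The charges bound by the two levels differ by $\phi=\frac2\pi\arctan(y/|u|)$, which tends to $1$ as $u^2\to m_2$. On the Bethe lattice with $m_2=1$,

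$$
\Delta_*=-i\sqrt{1-u^2},\qquad\phi=\tfrac2\pi\arcsin|u| .
$$

*Spinless model.* Take $N=1$, $V_2^\parallel=0$, $x=\frac12$ and $\mu=V_1/2<0$. Then $D=(1+\phi)^2/2$. On the Bethe lattice the theorem applies for

$$
2\sin\frac{(\sqrt2-1)\pi}2<-V_1<2 .
$$

*Weak coupling phase, $N=2$.* Take $x=\frac12$ and $\mu=V_1/4<0$, with $\phi>(\sqrt3-1)/2$. At $V_2^\parallel=0$ we have $D_{0\sigma}=[(1+\phi)^2+\phi^2]/2>1$. Any small $V_2^\parallel<0$ makes $D_{\sigma\sigma'}>1$ as well.

*Weak coupling phase with repulsion only.* Take $N\ge3$ and $V_1=-V_2^\parallel>0$. Electrons of different flavors then repel, and those of equal flavor do not interact. At $x=N/(2N-2)$ and $\mu=V_1/2N$,

$$
D_{0\sigma}=\tfrac12\big[1+(N-1)\phi^2\big],\qquad D_{\sigma\sigma'}=(1+\phi)^2 .
$$

Both exceed one when $\phi>(N-1)^{-1/2}$.

*Intermediate phase at $U=\infty$.* In case S on the Bethe lattice, (H1) reads $\Delta_*(\mu-\Delta_*)=1-x$. Write $\mu=2\sqrt{1-x}\cos k_0\neq0$, with $0<k_0<\pi$. Then $D=Nk_0^2/2\pi^2$. The theorem applies for $k_0>\pi\sqrt{2/N}$. This range is nonempty for every $N\ge3$ and every $x$, with either sign of $V_1$.

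*Intermediate phase including spin $\frac12$.* In case P take $x=\frac12$ and $\mu=V_1/2$. For every $N\ge2$ and every $-2\sqrt{m_2}<V_1<0$, we have $D=N(1+\phi)^2/2>1$.

### D. Absence of fine tuning

Theorem 1 adjusts $\epsilon_d$ to the filling. In cases W and P one can prescribe $\epsilon_d$ instead.

Consider solutions with $s,T\to0$. By Eq. (5) and analyticity, every limit of $\Delta(z)$ solves the alloy equation for all $z$. That solution is unique, again by the Schwarz-Pick lemma.

Both the empty and the occupied sectors keep finite weight. By Eqs. (13) and (14), their ground energies must become equal. These energies converge, by dominated convergence in

$$
\mathcal E(u)-\mathcal E(u')=\frac{u-u'}2-\frac1\pi\int_0^\infty\log\Big|\frac{i\omega-u-\Delta}{i\omega-u'-\Delta}\Big|\,d\omega .
$$

Hence $\epsilon_d$ tends to the degeneracy point $\bar\epsilon_d(\mu,x)$ of the alloy.

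Suppose $\partial_x\bar\epsilon_d<0$. Our estimates are locally uniform in $\mu$ and $x$, and one disc $\mathcal D$ serves a short interval $[x_1,x_2]$. Take $\epsilon_d$ strictly between $\bar\epsilon_d(\mu,x_2)$ and $\bar\epsilon_d(\mu,x_1)$. Add $x$ as a variable of the fixed point map, sending it to $x+\epsilon_d(\rho,x)-\epsilon_d$, truncated to $[x_1,x_2]$.

For small $s$ and $T$, the limit just proved excludes fixed points at the endpoints. So a solution exists at the prescribed $\epsilon_d$, and the phase fills an open set in the $(\mu,\epsilon_d)$ plane.

At the symmetric Bethe lattice points of the spinless model and of case P, differentiating the alloy equation gives

$$
\partial_x\bar\epsilon_d=-\frac1\pi\int_0^\infty\frac{(G_+-G_-)^2}{1-{\rm Re}\,G_+^2}\,d\omega,\qquad G_\pm=\frac1{i\omega\pm u-\Delta(i\omega)} .
$$

This is negative, since $G_+-G_-$ is real and $|G_\pm|<1$. At these points the filling varies with $\mu$ at fixed bare $d$ level, or with the level at fixed $\mu$, without leaving the phase.

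## VI. Conclusion

We have constructed non-Fermi liquid solutions of the infinite-dimensional extended Hubbard model at nonzero hybridization, with a fully self-consistent bath and down to zero temperature. The weak coupling phase is obtained throughout the region where the scaling dimensions of Ref. [3] exceed one, apart from the exceptional values $u_{a\sigma}=0$. It occurs with purely repulsive interactions for $N\ge3$. Phases with quenched spin and unquenched charge exist with full SU($N$) symmetry, at $U=\infty$ for $N\ge3$ and at small $U$ for $N\ge2$.

Several questions remain open. The bound $s_0$ is not quantitative. As in Ref. [3], the solutions are homogeneous normal states, and we do not compare them with ordered states. We have not derived the algebraic decay of the $d$ Green's function, nor proved Fermi liquid behavior when (H2) fails. The isotropic $N=2$ model at $U=\infty$, and the weak coupling phase with isotropic exchange, lie outside our hypotheses.

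## Appendix A: Local Operators at Low Energy

### 1. A one-body estimate

Fix a flavor and two sectors $a,b$. Write $h_a=h_{v_a}$, $A_-=1(h_a<-\lambda)$ and $A_+=1(h_b>\lambda)$. Let $\Pi_Z$ denote the projection on a one-body subspace $Z$, and $N_Z$ its number operator. Put

$$
\xi_*=\pi^{-1}[\arg(1-v_b\Delta_*)-\arg(1-v_a\Delta_*)]\in(-1,1).
$$

Let $\kappa\ll\theta/N$, and take $\eta_0$ small in terms of $\kappa$.

**Lemma 3.** *Let $m\ge0$ be an integer with $\alpha:=m+\xi_*-\kappa\ge\frac12+\kappa$. Let $\mathcal U_-={\rm Ran}\,A_-$ if $m\ge1$, and $\mathcal U_-={\rm Ran}\,A_-\cap\mathbf 1^\perp$ if $m=0$. There is a subspace $Z$, orthogonal to $\mathcal U_-$ and ${\rm Ran}\,A_+$, such that*

$$
\dim Z^\perp\le{\rm rank}\,A_-+{\rm rank}\,A_++m-1,
$$

$$
\|\Pi_{\mathcal T}\Pi_Z\|_1+\|A_-\Pi_Z\|\le C_m(\lambda/\Lambda)^{\alpha-1/2}.\tag{A1}
$$

*If $a=b$ and $m\ge1$, one may take $\alpha=m$. Then $Z$ is the part of ${\rm Ran}\,1(|h_a|\le\lambda)$ orthogonal to $h_a^j\mathbf 1$ for $0\le j\le m-2$.*

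*Proof.* Let $\xi$ be the eigenvalue counting function of $h_a$ minus that of $h_b$. Then $|\xi|\le1$, $\int|\xi|\le C$, and

$$
\frac{1-v_a\Delta}{1-v_b\Delta}=X_+X_-,\qquad X_\pm(z)=\exp\int_{\pm y>0}\frac{\xi(y)\,dy}{z-y}.
$$

The Poisson average $\bar\xi(\omega)$ of $\xi$ at $i\omega$ is within $\kappa$ of $\xi_*$ for $\lambda\le\omega\le\omega_0$. Here Eq. (4) extends between neighboring Matsubara frequencies by the Schwarz-Pick lemma.

For $\pm{\rm Re}\,z\le0$ we have $\log|X_\pm(z)|=\mp\int_{|z|}^\infty\xi(\pm y)\,dy/y+O(1)$. On the imaginary axis above $\lambda$, $\log|X_+X_-|=O(1)$, so the two integrals agree up to $O(1)$. Their mean is $\int_{|z|}^\infty\bar\xi\,d\omega/\omega+O(1)$. Therefore $|X_+|$ in the left half plane, and $1/|X_-|$ in the right half plane, are comparable for $|z|\ge\lambda$ to

$$
X(|z|)=\exp\Big(-\int_{|z|}^\infty\bar\xi(\omega)\,\frac{d\omega}\omega\Big).
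$$

Consider vectors $\varphi$ with $A_+\varphi=0$ and $A_-[\varphi+c_0(v_a-v_b)\mathbf 1]=0$. The number $c_0$ is free if $m=0$, and zero otherwise. Define

$$
R_a=c_0+\langle\mathbf 1,(z-h_a)^{-1}[\varphi+c_0(v_a-v_b)\mathbf 1]\rangle,\qquad R_b=c_0+\langle\mathbf 1,(z-h_b)^{-1}\varphi\rangle .
$$

With $\chi=\varphi-c_0v_b\mathbf 1$, the rank-one resolvent identity gives

$$
c_0+\int\frac{\chi\,d\rho}{z-y}=(1-v_a\Delta)R_a=(1-v_b\Delta)R_b .\tag{A2}
$$

Hence $\Phi=R_aX_+=R_b/X_-$. The first form is analytic off $[-\lambda,\infty)$ and the second off $(-\infty,\lambda]$. So $\Phi$ is analytic off $[-\lambda,\lambda]$, with $\Phi(\infty)=c_0$. Let $Z$ consist of those $\varphi$ for which $\Phi=O(z^{-m})$. The orthogonality and the dimension bound follow.

Let $\varphi\in Z$ be a unit vector. On $|z|=2\lambda$, use $R_a$ on the left half and $R_b$ on the right. By (F1),

$$
|\Phi|\lesssim\lambda^{-1/2}X(\lambda)(1+|c_0|).
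$$

We may assume $\lambda/\Lambda$ small. If $m=0$, then $\lambda^{-1/2}X(\lambda)\lesssim\lambda^{\alpha-1/2}\ll1$, and the maximum principle gives $|c_0|\lesssim\lambda^{\alpha-1/2}$. This bounds $\|A_-\Pi_Z\|$.

For every $m$ we now have, for $|z|\ge2\lambda$ in the respective half planes,

$$
|R_a(z)|,\ |R_b(z)|\lesssim\lambda^{-1/2}\big(\lambda/\min(|z|,1)\big)^\alpha .
$$

Put $b_0=\lambda^{-1/2}(\lambda/\Lambda)^\alpha$. Comparing residues in Eq. (A2) gives $\chi=-v_aR_a$ for $y<-\lambda$, and $\chi=-v_bR_b$ for $y>\lambda$. By (F1), the part of $\chi$ on $|y|>\Lambda$ has norm $O(b_0\Lambda^{1/2})$.

For the remaining part, let $I(z)=\int_{|y|\le\Lambda}\chi\,d\rho/(z-y)$. Subtract the outer part from Eq. (A2). On $|z|=2\Lambda$ we have $|\Delta(z)|\lesssim\Lambda/|{\rm Im}\,z|$, and hence $|I(z)|\lesssim b_0\Lambda/|{\rm Im}\,z|$. Thus $(1-4\Lambda^2/z^2)I(z)$ is $O(b_0)$ on that circle.

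Its Laurent coefficients then bound the moments: $\int_{|y|\le\Lambda}y^j\chi\,d\rho=O(b_0\Lambda^{j+1})$ for $j\le k+1$. By (F2),

$$
\|\Pi_{\mathcal T}\varphi\|\lesssim b_0\Lambda^{1/2}=(\lambda/\Lambda)^{\alpha-1/2}.
$$

These formulas express $\Pi_{\mathcal T}\varphi$ linearly in the values of $\Phi$ on $|z|\ge\Lambda$. Apply them to each term of $\Phi=\sum_{j\ge m}\Phi_j(2\lambda/z)^j$. This writes $\Pi_{\mathcal T}\Pi_Z$ as a sum of rank-one maps, the $j$th carrying an extra factor $(2\lambda/\Lambda)^{j-m}$. The trace norm bound follows.

If $a=b$, then $X_\pm=1$ and there is no loss $\kappa$. ∎

### 2. Proof of Lemma 1: diagonal blocks

In sector $a$, choose an orthonormal basis $\ell_i$ of ${\rm Ran}\,A_{a\sigma}$ for each flavor. Take $\ell_1\propto A_{a\sigma}\mathbf 1$, and take the others to be singular vectors of $\Pi_{\mathcal T}$ on the complement of $\ell_1$. Put $s_i=\|\Pi_{\mathcal T}\ell_i\|$. Lemma 3 with $m=1$ and $m=2$ gives

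$$
s_1\lesssim(\lambda/\Lambda)^{1/2},\qquad\sum_{i\ge2}s_i\lesssim(\lambda/\Lambda)^{3/2}.
$$

Expand $\Pi W_{aa}\Pi$ in monomials of the Majorana operators of these modes. Each coefficient is, up to sign, the normalized trace of iterated graded commutators, with a factor $\frac12$ for each. By locality, $\ell_i$ may be replaced by $\Pi_{\mathcal T}\ell_i$ in every commutator with $W$. So a coefficient is at most $\|W\|$ times the product of the $s_i$ in its monomial.

Only even monomials occur. Apart from the constant and the bilinears in the modes $\ell_1$, they sum to $O(\|W\|\lambda^2/\Lambda^2)$. Charge conservation reduces those bilinears to number operators, with coefficients $O(\|W\|\lambda/\Lambda)$. Since $\|A_{a\sigma}\mathbf 1\|^2\gtrsim\lambda$ by (F2), this gives $W_{\rm m}$.

### 3. Proof of Lemma 1: off-diagonal blocks

Let $W$ map sector $b$ to sector $a$, with $\|W\|\le1$. Let $\Pi_a,\Pi_b$ be the factors of $\Pi$ for one flavor, and put $\delta n=n_a-n_b$ for that flavor. We show that

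$$
\|\Pi_aW\Pi_b\|\lesssim(\lambda/\Lambda)^{\min(\delta n^2/2,\ 9/8)-O(\kappa)} .\tag{A3}
$$

The compressed operator is still local in the other flavors, so the bound can be applied to each flavor in turn. The exponents add up to at least $\min(D_{ab},9/8)-O(N\kappa)>1+2\theta$, which proves the lemma.

Taking adjoints if necessary, assume $\delta n\ge0$. Charge conservation means that $W$ lowers the particle number by $m=q_a-q_b$. By Eq. (8), $\delta n=m+\xi_*+O(\varepsilon_0)$.

For a subspace $Z$, let $W^Z$ be the average of $e^{i\vartheta N_Z}We^{-i\vartheta N_Z}$ over $\vartheta$. The operator $W$ commutes with the part of $N_Z$ supported in $\mathcal T^\perp$, so

$$
\|W-W^Z\|\le\pi\|[N_Z,W]\|\le4\pi\|\Pi_{\mathcal T}\Pi_Z\|_1 .\tag{A4}
$$

The same bound holds for the commutator of $W$ with $1(N_Z=0)$, which is the average of $e^{i\vartheta N_Z}$.

*Orthogonality factor.* Put $\lambda_1=\Lambda(\lambda/\Lambda)^\kappa$. Apply the last part of Lemma 3 at cutoff $\lambda_1$, with $\lceil2/\kappa\rceil$ vanishing moments. It provides a subspace $\mathcal U_+$, of bounded codimension in the range of $A_1=1(\lambda<h_b\le\lambda_1)$, with $\|\Pi_{\mathcal T}\Pi_{\mathcal U_+}\|_1\lesssim(\lambda/\Lambda)^2$.

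Let $\mathcal U_-$ be as in Lemma 3, and define

$$
\mathcal R=1(\mathcal U_-\text{ full})\,1(\mathcal U_+\text{ empty}).
$$

Moving the second projection through $W$ gives $\Pi_aW\Pi_b=\Pi_a\mathcal RW\Pi_b+O(\lambda^2/\Lambda^2)$.

Decomposing by principal angles shows that $\|\mathcal R\|^2=\det(1-\Pi_{\mathcal U_+}\Pi_{\mathcal U_-}\Pi_{\mathcal U_+})$. As in Ref. [14], expand minus the logarithm in traces of powers, all of which are positive. By interlacing, the $j$th trace is at least ${\rm Tr}(A_1A_-A_1)^j-C$.

Eigenvectors of $h_a$ and $h_b$ satisfy $(y-y')\langle y|y'\rangle=(v_a-v_b)\langle y|\mathbf 1\rangle\langle\mathbf 1|y'\rangle$. Hence

$$
{\rm Tr}(A_1A_-A_1)^j=(v_a-v_b)^{2j}\int\prod_{i=1}^j\frac{d\nu_{v_a}(y_i)\,d\nu_{v_b}(y_i')}{(y'_i-y_i)(y_i'-y_{i+1})},
$$

over $y_i<-\lambda$ and $\lambda<y'_i\le\lambda_1$, with $y_{j+1}=y_1$.

The integrand is positive and homogeneous. Restrict all variables to a fixed large ratio around $y_1'$, approximate by Riemann sums, and apply (F2) at each scale. The flat densities $\nu_a^*,\nu_b^*$ satisfy $\pi|v_a-v_b|(\nu_a^*\nu_b^*)^{1/2}=|\sin\pi\xi_*|$. In logarithmic variables the kernel is a convolution, and Fourier transformation gives

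$$
{\rm Tr}(A_1A_-A_1)^j\ge(c_j-\kappa')\log\frac{\lambda_1}\lambda-C,\qquad c_j=\int\frac{dp}{2\pi}\Big(\frac{\sin\pi\xi_*}{\cosh\pi p}\Big)^{2j}.
$$

Here $\kappa'>0$ is as small as we wish for any fixed finite set of $j$. The series satisfies $\sum_jc_j/j={\rm dist}(\xi_*,\mathbb Z)^2$, by the integral $\int_{-\infty}^\infty\log(1-\sin^2\vartheta/\cosh^2p)\,dp=-2\vartheta^2$ for $|\vartheta|\le\pi/2$. Keeping finitely many terms,

$$
\|\mathcal R\|\lesssim(\lambda/\Lambda)^{{\rm dist}(\delta n,\mathbb Z)^2/2-O(\kappa)} .\tag{A5}
$$

This proves Eq. (A3) when $\delta n\le\frac12+3\kappa$.

*Charge transfer factor.* Otherwise take $Z$ from Lemma 3, and put $Y=Z^\perp$. By Eqs. (A1) and (A4), $W-W^Z$ contributes at most $C\|\mathcal R\|(\lambda/\Lambda)^{\alpha-1/2}$.

States in ${\rm Ran}\,\Pi_b$ have $N_Y\le\dim Y-{\rm rank}\,A_+$. The operator $W^Z$ lowers $N_Y$ by $m$, and $\mathcal R$ conserves it. So on the range of $\mathcal RW^Z\Pi_b$,

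$$
N_Y\le{\rm rank}\,A_--1 .
$$

If $m\ge1$, then ${\rm Ran}\,A_-\subset Y$, and $\Pi_a$ annihilates such states.

If $m=0$, states in ${\rm Ran}\,\Pi_a$ have $\mathcal U_-\subset Y$ full. They have one further full mode, whose component outside $Y$ has norm $\|A_-\Pi_Z\|$. Their component with $N_Y<{\rm rank}\,A_-$ therefore has norm $O(\|A_-\Pi_Z\|)$.

In both cases Eq. (A5) gains a factor $(\lambda/\Lambda)^{\alpha-1/2}$. The total exponent is

$$
\delta n-\tfrac12+\tfrac12{\rm dist}(\delta n,\mathbb Z)^2-O(\kappa).
$$

Without the last term, this equals $\delta n^2/2$ on $[\frac12,\frac32]$ and is at least $9/8$ beyond. This proves Eq. (A3). ∎

## Appendix B: Absorbing the Potential Scattering

We prove Lemma 2. Write $h^{\rm in}=h_1+B$. In case (a), $h_1=h_v$ and $B=g|A\mathbf 1\rangle\langle A\mathbf 1|$. In case (b), $h_1=h^u$ and $B=0$. Put $A=1(|h_1|\le8\lambda)$ and $A'=1(|h'|\le4\lambda)$. We first check that

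$$
\|(1-A)A'\|_2+\|(1-A')1(|h_1|\le3\lambda)\|+\frac{\|B\|}\lambda\lesssim\gamma,\qquad\|[A(h'-h_1)-B]A'\|_1\lesssim\gamma^2\lambda .\tag{B1}
$$

Let $|y\rangle$ and $|y'\rangle$ be eigenvectors of $h_1$ and $h'$.

In case (a), $(y'-y)\langle y|y'\rangle=g\langle y|\mathbf 1\rangle\langle\mathbf 1|y'\rangle$. With (F1) this gives the first bound. It also gives $\|A'(1-A)\mathbf 1\|\lesssim|g|\lambda^{1/2}\log(1/\lambda)$. The operator in the second bound is $g|A\mathbf 1\rangle\langle(1-A)\mathbf 1|A'$, so that bound follows.

In case (b), let $|c\rangle$ be the level. For the eigenvectors of $h_{-1/u}$, the eigenvalue equations give

$$
(y-y')\langle y|y'\rangle=\frac yu\,\langle y|c\rangle\langle\mathbf 1|y'\rangle .
$$

The spectral measure of $|c\rangle$ also obeys (F1), and both bounds follow.

Let $j$ be the polar part of $AA'$. Then $\|j-AA'\|_1\lesssim\gamma^2$ and $\|h^{\rm in}j-jh'\|_1\lesssim\gamma^2\lambda$. Define

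$$
\hat h=jh'j^\dagger+(1-jj^\dagger)h^{\rm in}(1-jj^\dagger).
$$

It satisfies $\|\hat h-h^{\rm in}\|_1\lesssim\gamma^2\lambda$.

The second block has no eigenvalue in $[-2\lambda,2\lambda]$. Such an eigenvector would be within $O(\gamma)$ of ${\rm Ran}\,1(|h_1|\le3\lambda)$, hence of ${\rm Ran}\,A'$, and hence of ${\rm Ran}\,j$. This is impossible, since it is orthogonal to ${\rm Ran}\,j$.

So $j$ identifies the parts of $h'$ and $\hat h$ in $[-2\lambda,2\lambda]$. Its second quantization, with the two filled seas identified, is the required unitary. The claim about $f=\psi(p)$ follows from

$$
\|j^\dagger p-A'p\|\lesssim\gamma^2+\|(1-A)p\|,\qquad\|(1-A)p\|\le\|h_1^kp\|/(8\lambda)^k\le K_n^{-k}.
$$

It remains to show that the two seas contain equally many particles. It suffices to compare the numbers of eigenvalues of $\hat h$ and $h'$ below one point of $[-2\lambda,2\lambda]$. In case (b) put $v=-1/u$.

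By interlacing, $h_v$ has at most $k+2$ eigenvalues in $(-\Lambda_n,\Lambda_n)$. So some $y_0$ in this interval is at distance $\gtrsim\Lambda_n$ from its spectrum. By the Feynman-Hellmann formula and (F1), changing $v$ by $g'$ moves the nearby eigenvalues by $O(|g'|\lambda)$. This is much smaller than $\Lambda_n$ when $|g'|K_n\ll1$.

In case (a), $h_1$ and $h'$ therefore have the same count below $y_0$.

In case (b), take $y$ near $y_0$. By a Schur complement, the count for $h^u$ below $y$ is $1(u<0)$ plus the count for $h_{1/(y-u)}$. Since $1/(y-u)=v+O(\Lambda_0)$, the operators $h_1$ and $h'$ again have the same count, and both have a gap around $y_0$.

Finally, $\|\hat h-h_1\|\lesssim\gamma\lambda\ll\Lambda_n$, so $\hat h$ has this count too. ∎
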